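# Exact scaling of localization lengths and the number of extended states in 1D binary alloys with even blocks

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a limit theorem for the eigenstates near the critical energy of the random dimer model, and of chains built from blocks of random even length. When the block length has finite variance, a single sample of $N$ sites reproduces a universal scaling function. The law $\beta=c\lambda/(1+c\lambda)$, found numerically by Izrailev, Kottos and Tsironis, is then exact for the participation ratio, with $c=3/2$, and for no other integer order. The number of extended states is asymptotic to $C\sqrt N$, and we determine $C$. When the block length has a power tail with exponent $1<\alpha<2$, both universality and self-averaging fail: $c$ exceeds $3/2$, and the number of extended states is $N^{1-1/\alpha}$ times a random factor.

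## 1. Introduction

Independent random site energies localize every eigenstate of a one-dimensional chain. Short-range correlations can undo this at isolated energies. The standard example is the random dimer model (RDM) [1], whose site energies come in equal pairs. At distance $\delta$ from a critical energy its localization length $l_\infty$ grows as $\delta^{-2}$ [2,3], which suggests that about $\sqrt N$ states of a sample of size $N$ are extended [1]. Localization away from the critical energies was proved in [4]. The states with $|\delta|\le N^{-1/2-c}$, $c>0$, are known to spread over the sample [3], and the level statistics at the critical energy was found in [5]. These results leave out the scale $|\delta|\sim N^{-1/2}$, where most extended states lie.

On that scale one compares $N$ with finite-sample localization lengths $l_N^{(q)}$. Izrailev, Kottos and Tsironis [6] fitted their RDM data for $q=1,2$ to

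$$\beta_q\equiv\frac{l_N^{(q)}}N=\frac{c_q\lambda}{1+c_q\lambda},\qquad \lambda=\frac{l_\infty}{N},\tag{1}$$

a form observed earlier in the Anderson model [7]. They left open the higher moments and the origin of (1), and conjectured similar laws for any distribution of even blocks.

Much more is known for weak uncorrelated disorder. In the $\sigma$-model, (1) is exact for $q=2$ and approximate otherwise [8]. The distribution of the participation ratio was calculated for infinite wires in [9] and for finite chains in [10]. Rifkind and Virág [11] proved that the disorder-averaged law of an eigenvector is that of the exponential of a Brownian motion with drift. Related limits hold for white noise [12] and for band matrices on a ring [13].

Here we treat correlated disorder of fixed strength. For finite variance, the limiting profile and its scaling functions are those of [8–11]. What is new is that they govern the RDM, and do so within one sample. The sharp count of extended states and the results for long blocks are also new.

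Section 2 defines the model and states the results. Section 3 analyses the transfer matrices, and Section 4 passes to the eigenstates. The scaling functions are found in Section 5, and the extended states are counted in Section 6. Section 7 is a summary.

## 2. Finite size scaling in chains of even blocks

We study

$$E\varphi_x=\varphi_{x+1}+\epsilon_x\varphi_x+\varphi_{x-1},\qquad 1\le x\le N,\qquad \varphi_0=\varphi_{N+1}=0 .\tag{2}$$

The sequence $\epsilon_x$ is made of cells. Cell $j$ has $b_j$ sites of energy $\epsilon$ followed by $a$ sites of energy $0$. Here $0<|\epsilon|<2$ and $a\in\{1,2\}$ are fixed, and the $b_j\in\{0,2,4,\dots\}$ are independent copies of a variable $b$ with mean $\bar b$.

The RDM in which a pair has energy $\epsilon$ with probability $Q\in(0,1)$ is the case $a=2$, $\mathbb P(b=2i)=(1-Q)Q^i$. The case $a=1$ describes even blocks placed at random among single sites. We assume one of the following:

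- **(G)** $b$ has variance $\sigma^2\in(0,\infty)$. We then put $\alpha=2$.
- **(S)** $\mathbb P(b>x)\sim c_*x^{-\alpha}$ with $c_*>0$ and $1<\alpha<2$.

Write $\mu=a+\bar b$, $\delta=E-\epsilon$ and $\delta_N=N^{-1/\alpha}$. Define $k\in(0,\pi)$ by $\epsilon=2\cos k$, and put $D=1/(2\pi\sin k)$.

For a normalized state let $P_q=\sum\varphi_x^{2q}$ and $\mathcal H=-\sum\varphi_x^2\ln\varphi_x^2$. As in [6], we average these over an energy window and normalize by their values for sine waves:

$$\beta_1=e^{\overline{\mathcal H}-\ln 2N+1},\qquad \beta_q=\Big(\frac{\overline{P_q}}{P^{(q)}_{\rm ref}}\Big)^{1/(1-q)},\qquad P^{(q)}_{\rm ref}=N^{1-q}\!\int_0^\pi(2\sin^2\theta)^q\frac{d\theta}\pi ,\tag{3}$$

where $q=2,3,\dots$. We call an individual state *$p$-extended* if $3/(2NP_2)\ge p$, where $0<p<1$.

The limit at $\delta=s\delta_N$ is described by a Lévy process $X_u$, $0\le u\le1$.

In case (G), $X_u=2w_{tu}+2tu$, where $w$ is standard Brownian motion, $t=\kappa s^2$ and $\kappa=\sigma^2\cot^2k/(8\mu)$.

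In case (S), let $\mathcal P=\{(u_i,y_i)\}$ be a Poisson process on $[0,1]\times(0,\infty)$ with intensity $du\,\Pi(dy)$, where $\Pi(dy)=\mu^{-1}c_*\alpha y^{-1-\alpha}dy$. Its points represent the long blocks. With independent uniform angles $\Theta_i$, put

$$X_u=\sum_{u_i\le u}\ln\Big(1+2R_i^2+2R_i\sqrt{1+R_i^2}\,\cos\Theta_i\Big),\qquad R_i=\Big|\cot k\,\sin\frac{sy_i}2\Big| .\tag{4}$$

Given $\mathcal P$, the terms have mean $\ln(1+R_i^2)$ and variance $O(y_i^2)$, so the series converges. Put $\kappa=\frac12\int\ln(1+\cot^2k\,\sin^2\frac y2)\,\Pi(dy)$.

In both cases $t=\frac12\mathbb EX_1=\kappa|s|^\alpha$. Define a profile and a weight by

$$\rho(u)=\frac{e^{X_u}}{\int_0^1e^{X_v}dv},\qquad W=\int_0^1e^{X_u-X_1}du .\tag{5}$$

One has $\mathbb EW=1$, and we write $\mathbf E[\,\cdot\,]=\mathbb E[W\,\cdot\,]$. In case (G) the law of $\rho$ under $\mathbf E$ is that of [11], and conditioning on $\mathcal P$ below is to be ignored.

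For a function $f$ on $[0,1]\times[0,\infty)$ put

$$\langle f\rangle_\varphi=\frac1N\sum_xf\Big(\frac xN,N\varphi_x^2\Big),\qquad \langle f\rangle_\rho=\int_0^1\!du\int_0^\pi f\big(u,2\rho(u)\sin^2\theta\big)\frac{d\theta}\pi .$$

An *observable* $F$ is a function of finitely many such averages, where all the functions involved are continuous and grow at most polynomially. Examples are $N^{q-1}P_q$ and $\mathcal H-\ln N$.

**Theorem 1.** *For every observable $F$ and every continuous $g$ of compact support,*

$$\frac1{N\delta_N}\sum_\varphi g\Big(\frac{E_\varphi-\epsilon}{\delta_N}\Big)F(\varphi)\longrightarrow D\int g(s)\,\mathbb E\big[WF(\rho)\,\big|\,\mathcal P\big]\,ds ,\tag{6}$$

*where the sum runs over the eigenstates of one sample. In case (G) the limit is deterministic and the convergence is in $L^1$. In case (S) the convergence is in law, and the means converge.*

We shall see that $l_\infty\sim1/(\kappa|\delta|^\alpha)$, so that $\lambda\to1/t$. Average (3) over samples and over a window of $\delta/\delta_N$. Let $N\to\infty$, and then shrink the window to a point $s\neq0$. Theorem 1 gives

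$$\beta_1=\exp\Big(-\mathbf E\!\int\rho\ln\rho\Big),\qquad \beta_q=\Big(\mathbf E\!\int\rho^q\Big)^{1/(1-q)} .\tag{7}$$

In case (G) the average over samples is unnecessary.

**Theorem 2.**

*(a) The law (1) is exact for $q=2$. In case (G), $c_2=3/2$. In case (S), $c_2>3/2$.*

*(b) In case (G), each $\beta_q$ is a function of $\lambda$ that does not depend on $\epsilon$, $a$ or the law of $b$. The coefficient $c_q(\lambda)=\beta_q/[\lambda(1-\beta_q)]$ has the limits*

$$c_q(\infty)=\frac3q,\qquad c_q(0)=\frac12\Big[\frac{(2q-1)!}{q!\,(q-1)!^2}\Big]^{1/(q-1)}\ \ (q\ge2),\qquad c_1(0)=\frac{e^{1+\gamma_E}}2 ,\tag{8}$$

*where $\gamma_E$ is Euler's constant. These limits differ for every integer $q\ne2$.*

*(c) In case (S), the limit (6) is not constant when $F=NP_2$ and $0\le g\not\equiv0$.*

Let $\mathcal N(p)$ be the number of $p$-extended eigenstates with $|\delta|\le\delta_0$, for a sufficiently small fixed $\delta_0$. Writing $\mathbf P_t$ for the weighted law in case (G), define

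$$K(p)=\int_0^\infty\mathbf P_{s^2}\Big(\int\rho^2\le\frac1p\Big)\,ds .$$

**Theorem 3.**

*(a) In case (G), $0<K(p)<\infty$ and, in probability,*

$$\frac{\mathcal N(p)}{\sqrt N}\to\frac{4\sqrt{2\mu}}{\pi|\epsilon|\sigma}\,K(p).\tag{9}$$

*The function $K$ is determined by (23) and (24) below, and $K(p)\sim\pi^{3/2}/(3\sqrt{2p})$ as $p\to0$.*

*(b) For the RDM with $|\epsilon|\neq\sqrt2$, the number $\mathcal N_{\rm tot}(p)$ of $p$-extended states in the whole spectrum satisfies, in probability,*

$$\frac{\mathcal N_{\rm tot}(p)}{\sqrt N}\to\frac{4K(p)}{\pi|\epsilon|\sqrt{Q(1-Q)}} .\tag{10}$$

*(c) In case (S), for all $p$ outside a countable set, $\mathcal N(p)/N^{1-1/\alpha}$ converges in law to $D\int_{\mathbb R}\mathbb E[W\mathbf 1\{\int\rho^2\le1/p\}\,|\,\mathcal P]\,ds$. This limit is finite and not constant.*

## 3. Transfer matrices near the critical energy

We use Prüfer variables adapted to the critical energy, as in [3]. Let $v_x=(\varphi_{x+1},\varphi_x)^T$. The two site transfer matrices are

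$$A=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad B=\begin{pmatrix}\delta&-1\\1&0\end{pmatrix}.$$

Put $\delta=2\sin\eta$ and $J=(B-\sin\eta)/\cos\eta$. Then $J^2=-1$ and $B=e^{(\pi/2-\eta)J}$, so $B^b=\pm e^{-b\eta J}$ for even $b$. Up to a sign, which plays no role, the matrix of cell $j$ is

$$\bar T\,e^{-\zeta_jJ},\qquad \bar T=A^ae^{-\bar b\eta J},\qquad\zeta_j=(b_j-\bar b)\eta .$$

At $E=\epsilon$, the unimodular change of variables

$$v=\frac r{\sqrt{\sin k}}\big(\sin(\theta+k),\ \sin\theta\big)^T\tag{11}$$

turns $A$ into the rotation of $z=re^{i\theta}$ by $k$. Since $\sin ak\ne0$, it extends to a smooth family $z=S_Ev$, $|\delta|\le\delta_0$, in which $\bar T$ is a rotation by an angle $\Omega(E)$. At $E=\epsilon$ one has $\operatorname{tr}(A^aJ)=-2\sin ak/\sin k$. Differentiating $\operatorname{tr}\bar T=2\cos\Omega$ therefore gives

$$\Omega=ak-\frac{\mu\delta}{2\sin k}+O(\delta^2).\tag{12}$$

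In these variables $Jz=i(h_0z+h_1\bar z)$, with $h_0$ real and $h_0^2-|h_1|^2=1$. At $\delta=0$ we have $h_0=1/\sin k$ and $|h_1|=|\cot k|$. The values $z_j=r_je^{i\theta_j}$ at the ends of the cells obey

$$z_j=e^{i\Omega}Z(\zeta_j,\theta_{j-1})\,z_{j-1},\qquad Z=\cos\zeta-ih(\theta)\sin\zeta,\qquad h=h_0+h_1e^{-2i\theta}.\tag{13}$$

The function $|Z|$ is bounded above and away from zero. We take the continuous branch of $\ln Z$ that vanishes at $\zeta=0$; its derivatives in $\zeta$ are bounded. Under either assumption,

$$\mathbb E\zeta=0,\qquad \mathbb E\min(\zeta^2,|\zeta|)\le C|\delta|^\alpha .\tag{14}$$

Let $T_n$ be the transfer matrix over $n$ cells. Let $\Gamma(E)$ be the largest norm of a transfer matrix over at most $N$ consecutive sites inside $n$ given consecutive cells.

**Lemma 1.** *If $|\delta|^\alpha\le d$, then for every $m\ge1$*

$$\mathbb E\,\Gamma^m\le C_me^{C_mnd}.\tag{15}$$

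*Whenever (15) holds for all $m$ throughout an energy interval $I$ with $|I|\le1/N$, it also holds for $\sup_I\Gamma$, with other constants.*

*Proof.* The function $|Z|^{2m}-1$ differs from a linear function of $\zeta$ by at most $C_m\min(\zeta^2,|\zeta|)$. By (14), $r_j^{2m}e^{-C_mjd}$ is a supermartingale. The maximal inequality then bounds $\mathbb E\max_{j\le n}\|T_j\|^m$.

Both $A$ and $B$ are elliptic, so matrices over parts of a cell are bounded. Since $\|T_j^{-1}\|=\|T_j\|$, we get $\Gamma\le C\max_j\|T_j\|^2$, and (15) follows.

The product rule gives $|\partial_E\Gamma|\le N\Gamma^2$. Hence $\sup_I\Gamma^m\le|I|^{-1}\int_I\Gamma^m+mN\int_I\Gamma^{m+1}$, which proves the last claim. ∎

Now let $n=\lfloor N/\mu\rfloor$. Take energies $\delta^{(i)}=(s_i+o(1))\delta_N$, $i=1,\dots,m$, with the $s_i$ linearly independent over $\mathbb Q$. Take arbitrary initial vectors, which may depend on $N$. For $0\le u\le2$ put

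$$\xi^{(0)}(u)=\delta_N\sum_{j\le un}(b_j-\bar b),\qquad \xi^{(i)}(u)=\sum_{j\le un}\ln Z\big(\zeta_j^{(i)},\theta^{(i)}_{j-1}\big).$$

**Lemma 2.** *These processes converge jointly, in the Skorokhod topology, to a Lévy process. The limits of $2\operatorname{Re}\xi^{(i)}$, $i\ge1$, are the processes $X$ with parameters $s_i$. They are independent in case (G). In case (S) they share the same $\mathcal P$ and are independent given $\mathcal P$.*

*Proof.* By (14), each increment $\Delta_j$ has conditional mean $O(1/n)$, and $\min(|\Delta_j|^2,|\Delta_j|)$ has conditional mean $O(1/n)$. Aldous' criterion gives tightness.

Next we show that the phases equidistribute. We have $\theta^{(i)}_j=\theta^{(i)}_0+j\Omega^{(i)}+\operatorname{Im}\xi^{(i)}(j/n)$. For a nonzero integer vector $\ell$, (12) shows that $2\ell\cdot\Omega$ stays at distance at least $c\delta_N$ from $2\pi\mathbb Z$. This holds whether or not $k/\pi$ is rational. The partial sums of $e^{2ij\ell\cdot\Omega}$ are therefore $O(1/\delta_N)=o(n)$.

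With high probability, a tight process is uniformly close to a step function with a bounded number of steps. Expanding in Fourier series, we obtain

$$\frac1n\sum_{j<un}\Big[G\big(\tfrac jn,\xi(\tfrac jn),\theta_j\big)-\bar G\big(\tfrac jn,\xi(\tfrac jn)\big)\Big]\to0\quad\text{in probability}\tag{16}$$

for every continuous $G$ that is $\pi$-periodic in the angles. Here $\bar G$ is the average over independent uniform angles.

For $f(0)=0$, our assumptions give

$$n\,\mathbb Ef\big((b-\bar b)\delta_N\big)\to\begin{cases}\sigma^2f''(0)/(2\mu)&\text{in case (G)},\\[2pt] \int\big(f(y)-yf'(0)\big)\Pi(dy)&\text{in case (S)},\end{cases}$$

uniformly over $f$ with the first three derivatives bounded by a given constant. So the conditional characteristic function of $\Delta_j$ is $1+n^{-1}\Psi(\theta_{j-1})+o(1/n)$, with $\Psi$ continuous. By (16), the product of these factors over a time interval of length $u$ tends in probability to $e^{u\bar\Psi}$.

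The product of the complex exponentials of the increments, divided by the product of their conditional means, is a bounded martingale. Taking its expectation, with frequencies piecewise constant in time, shows that the limit has independent increments with exponent $\bar\Psi$.

It remains to identify the real parts. In case (G), use $\ln Z=-i\zeta h+\frac12\zeta^2(h^2-1)+O(\zeta^3)$. The angular averages of $(\operatorname{Im}h)^2$ and of $\frac12\operatorname{Re}(h^2-1)$ both equal $\frac12\cot^2k$. Thus $\operatorname{Re}\xi^{(i)}$ has variance and drift $\kappa s_i^2$. Covariances between different energies vanish, because the angles are averaged independently.

In case (S), the compensating term averages to zero in the real parts, since $\operatorname{Im}h$ does. For $\zeta=sy/2$ and uniform $\theta$, the variable $\ln|Z|^2$ has the law of a term of (4). This gives the stated process. ∎

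Apply Lemma 2 with $N=\lfloor|\delta|^{-\alpha}\rfloor$ and $s=\pm1$, using Lemma 1 for uniform integrability. The initial vectors were arbitrary. So, uniformly over unit vectors in the frame $S_E$,

$$\mathbb E\ln|T_nv|\to\kappa,\qquad \mathbb E|T_nv|^{-1}\to\mathbb Ee^{-X_1/2}<1 .$$

The last inequality is Jensen's, since $\mathbb Ee^{-X_1}=1$. Iterating over independent groups of $n$ cells, and decreasing $\delta_0$ if necessary, we obtain

$$l_\infty^{-1}\sim\kappa|\delta|^\alpha\quad(\delta\to0),\qquad\mathbb E|T_jv|^{-1}\le Ce^{-cj|\delta|^\alpha}\quad(j\ge1,\ |\delta|\le\delta_0).\tag{17}$$

For the RDM this reads $l_\infty\sim4(1-Q)\tan^2k/(Q\delta^2)$, which at $Q=1/2$ is the expression used in [6]. The exponent $\alpha$ in case (S) parallels the low-frequency law found in [14] for harmonic chains with Lévy-type disorder.

## 4. Scaling of the eigenstates in a single sample

We prove Theorem 1 in three steps. For any $E$, let $\varphi$ be the solution with $\varphi_0=0$ and $\varphi_1=1$, and let $F(E)$ be the observable evaluated on its normalization. Take $\Gamma$ over the first $N$ cells. By Lemma 1, its moments are bounded for bounded $s$.

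Let $n_N$ be the number of complete cells in the sample, and let $T_*(E)$ be the matrix of the final incomplete cell. The length of that cell is tight, by the renewal theorem. Put $S_*=S_\epsilon T_*(\epsilon)^{-1}$, and let $\vartheta(E)$ be a continuous argument of $S_*v_N(E)$. The matrix $S_*$ is bounded and does not depend on $E$.

The eigenvalues are the solutions of $\vartheta(E)=\vartheta_*$ mod $\pi$, for a certain angle $\vartheta_*$. The Wronskian identity shows that $\vartheta$ is monotone, with

$$|\vartheta'(E)|=\frac{\sum_{x\le N}\varphi_x^2}{|S_*v_N|^2},\qquad c\,\Gamma^{-2}\le\frac{|\vartheta'|}N\le C\,\Gamma^2 .\tag{18}$$

The normalized solution satisfies $N\varphi_x^2\le2\Gamma^2$, so $|F|$ is bounded by a constant times a power of $\Gamma$. Define $\Xi_N(s)=2\sin k\,F(E)\,|\vartheta'(E)|/N$ at $E=\epsilon+s\delta_N$.

**Step 1: fixed energies.** Consider a cell with $b_j\le L$. By (11), up to errors $o(1)r_{j-1}^2$, the values of $\varphi_x^2$ in it are

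$$r_{j-1}^2\sin^2(\theta_{j-1}+lk)/\sin k .$$

The indices $l=0,1$ occur $b_j/2$ times each, and $l=1,\dots,a$ occur once more. Cells with $b_j>L$ contain a fraction of the sites that vanishes as $L\to\infty$.

Since $b_j$ is independent of $z_{j-1}$, the law of large numbers for martingale differences lets us replace these multiplicities by their means. Cell $j$ lies at $x/N=j/n+o(1)$. By (16), for continuous $f$,

$$\frac1N\sum_xf\Big(\frac xN,\varphi_x^2\Big)-\int_0^1\!du\int_0^\pi f\Big(u,\frac{r_{\lfloor un\rfloor}^2\sin^2\theta}{\sin k}\Big)\frac{d\theta}{\pi}\to0$$

in probability. Also $S_*v_N=\pm(1+o(1))z_{n_N}$ in probability.

Together with (18) and Lemma 2, this shows that $\Xi_N(s)$ converges in law to $WF(\rho)$. The convergence is joint for almost every $(s_1,\dots,s_m)$, and the limits are conditionally independent. By dominated convergence, every moment of $\int g\,\Xi_N$ converges to the corresponding moment of $\int g\,\mathbb E[WF|\mathcal P]$.

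The same holds after truncating $\Xi_N$ continuously at a fixed level, and then the moments determine the law. The truncation error is uniformly small in $L^1$. Hence

$$\int g\,\Xi_N\,ds\to\int g\,\mathbb E[WF\,|\,\mathcal P]\,ds\quad\text{in law}.\tag{19}$$

In case (G) the limit is a constant, so the convergence is in $L^2$.

**Step 2: the final phase.** We claim that $\int g\,\Xi_Ne^{2i\ell\vartheta}ds\to0$ in $L^2$ for every integer $\ell\ne0$. Label two energies by $1$ and $2$. Modulo $\pi$, and up to $o(1)$ in probability,

$$\vartheta^{(1)}-\vartheta^{(2)}=n\big(\Omega^{(1)}-\Omega^{(2)}\big)+(n_N-n)\big(\Omega^{(1)}-\Omega^{(2)}\big)+\operatorname{Im}\big(\xi^{(1)}-\xi^{(2)}\big)(1).$$

Moreover $\mu\delta_N(n_N-n)=-\xi^{(0)}(1)+o(1)$. By Lemma 2, the last two terms converge in law jointly with $\Xi_N(s_1)$ and $\Xi_N(s_2)$. The first term is deterministic. By Taylor expansion of $\Omega$, it equals $-N\delta_N(s_1-s_2)/(2\sin k)$ plus a convergent sequence.

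The second moment in question therefore has the form

$$\iint e^{-i\ell N\delta_N(s_1-s_2)/\sin k}\,g(s_1)g(s_2)\,Y_N(s_1,s_2)\,ds_1ds_2 ,$$

where $Y_N$ is bounded and converges almost everywhere. Since $N\delta_N\to\infty$, the Riemann–Lebesgue lemma proves the claim.

Let $\chi\ge0$ be continuous and $\pi$-periodic, with integral one over a period, and supported within a distance $\omega$ of $\pi\mathbb Z$. Approximating $\chi$ uniformly by trigonometric polynomials, we get

$$\frac1{N\delta_N}\int gF\,\chi(\vartheta-\vartheta_*)\,|\vartheta'|\,dE-D\int g\,\Xi_N\,ds\to0\quad\text{in }L^1 .\tag{20}$$

**Step 3: the eigenvalues.** The first integral in (20) is supported on arcs $\{|\vartheta-\vartheta_*-l\pi|\le\omega\}$. Each arc contains one eigenvalue and has unit mass under $\chi|\vartheta'|dE$.

Cover the energy window by $O(N\delta_N)$ intervals of length $1/N$. Call an interval good if $\Gamma\le\Lambda$ on it and on its two neighbours. For small $\omega$, (18) shows that an arc meeting a good interval has length at most $C\omega\Lambda^2/N$. There are $O(\Lambda^2N\delta_N)$ such arcs.

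On these arcs the normalized intensities $N\varphi_x^2$ are bounded, and their derivatives in $E$ are at most $C_\Lambda N$. So the oscillation of $gF$ on each arc tends to zero, uniformly, as $N\to\infty$ and then $\omega\to0$.

All other arcs lie in bad intervals. By (18), a bad interval $I$ contributes at most $C\sup_I\Gamma^m$ to the integral and to the sum over eigenvalues, with $C$ and $m$ independent of $\omega$. By Lemma 1, the expected total of these contributions is $O(N\delta_N/\Lambda)$.

Let $N\to\infty$, then $\omega\to0$, then $\Lambda\to\infty$. We find that the left side of (6) differs from $D\int g\,\Xi_N$ by $o(1)$ in $L^1$. With (19), this proves Theorem 1. ∎

## 5. The scaling functions

We now prove Theorem 2. Each jump in (4) has the law of $\ln|Ge|^2$, where $G$ is unimodular and $e$ is a uniform unit vector. The map induced by $G$ on directions has Jacobian $|Ge|^{-2}$, and $G^{-1}$ has the same singular values as $G$. Hence the Lévy measure of $X$ satisfies $\nu(-dx)=e^{-x}\nu(dx)$.

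It follows that $X$, weighted by $e^{-X_1}$, has the law of $-X$. In case (G) the same follows from Girsanov's theorem.

Let $m(u)=\int_0^u\rho$ be the mass to the left of $u$. Let $\tau_u=\int_0^ue^{X_v-X_u}dv$, which has the law of $\int_0^ue^{-X_v}dv$, and let $\tau'$ be an independent copy of $\tau$. Since $W\rho(u)=e^{X_u-X_1}$, the symmetry just proved gives the two-sided representation (compare [11])

$$\mathbf E\int_0^1\rho\,G(\rho,m)\,du=\int_0^1\mathbb E\,G\Big(\frac1{\tau_u+\tau'_{1-u}},\frac{\tau_u}{\tau_u+\tau'_{1-u}}\Big)du .\tag{21}$$

Because $dm=\rho\,du$, the second argument on the right is uniform on $[0,1]$ when $u$ is uniform.

**Part (a).** Put $y=\ln(\tau_u/\tau'_{1-u})$ and $f(y)=1/(1+e^{-y})$, so that $f(y)$ is that second argument. We have $d\ln\tau=du/\tau-dX$ and $f'(y)(1/\tau+1/\tau')=1/(\tau+\tau')$. Let $\mathcal A$ be the generator of $X$, acting in a variable $x$ and evaluated at $x=0$. Then

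$$\frac d{du}\mathbb Ef(y)=\mathbb E\frac1{\tau_u+\tau'_{1-u}}-\mathbb E\,\mathcal A\big[f(y+x)-f(y-x)\big].$$

Integrate over $0<u<1$. The left side gives $1$. In the last term $f(y)=m$ is uniform, and

$$\int_0^1\Big[\frac{me^x}{me^x+1-m}-\frac{me^{-x}}{me^{-x}+1-m}\Big]dm=\frac{\sinh x-x}{\cosh x-1}=:V(x).$$

By (21),

$$\frac1{\beta_2}=\mathbf E\int\rho^2=1+\mathcal AV .\tag{22}$$

The generator is proportional to $|s|^\alpha$, and hence to $t=1/\lambda$. So (22) is exactly (1).

In case (G), $V(x)=x/3+O(x^3)$ gives $\mathcal AV=2t/3$, that is, $c_2=3/2$. In case (S), $V$ is odd and $2t=\mathcal Ax$. The symmetry of $\nu$ then gives

$$c_2=\frac{\int_0^\infty x\,(1-e^{-x})\,\nu(dx)}{2\int_0^\infty V(x)(1-e^{-x})\,\nu(dx)} .$$

Comparison of Taylor coefficients shows that $V(x)<x/3$ for $x>0$. Hence $c_2>3/2$.

**Part (b).** Universality follows from (7), since $X$ depends only on $t$. As $t\to0$, $\sup|\rho-1|=O(\sqrt t)$ in every $L^m$, and $\mathbf E\int(\rho-1)^2=2t/3$ by (22). Taylor expansion of (7) gives $\beta_q=1-qt/3+O(t^{3/2})$. Thus $c_q(\infty)=3/q$.

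As $t\to\infty$, $t\tau_u$ tends in law to $\int_0^\infty e^{-2w_v-2v}dv$. By Dufresne's identity [15], this has the law of $1/(2e_1)$ with $e_1$ standard exponential. For two independent copies, $e_1e_2/(e_1+e_2)=SU(1-U)$, where $S$ has density $xe^{-x}$ and $U$ is uniform and independent of $S$.

For $t\ge2$, one of the two Brownian integrals in (21) runs over a time at least $1$. Its negative moments are finite, which justifies dominated convergence. We obtain

$$t^{1-q}\,\mathbf E\!\int\rho^q\to2^{q-1}\frac{q!\,(q-1)!^2}{(2q-1)!},\qquad \ln t-\mathbf E\!\int\rho\ln\rho\to1+\gamma_E-\ln2 .$$

This proves (8). For $q=1$ the two limits are $3$ and $2.42\ldots$

For $q\ge2$ they agree only if $q!(q-1)!^2/(2q-1)!=(q/6)^{q-1}$, which is true at $q=2$. Passing from $q$ to $q+1$ multiplies the left side by $q(q+1)/(4q+2)<(q+1)/4$. It multiplies the right side by $(q+1)(1+1/q)^{q-1}/6\ge(q+1)/4$. So equality fails for all $q\ge3$.

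**Part (c).** For every $c>0$, the event $\sum y_i^2<c$ has positive probability. On this event, as $s^2c\to0$, the conditional law of $\sup|X|$ concentrates at $0$. Its exponential moments stay bounded, by the supermartingale argument of Lemma 1.

Hence, with positive probability, $\mathbb E[W\int\rho^2|\mathcal P]$ is arbitrarily close to $1$ throughout the support of $g$. Its mean is $1+t/c_2>1$. The limit (6) is therefore not constant. ∎

**The distribution in case (G).** To determine $K$ we need the law of $\int\rho^2$. Its Laplace transform for a finite white-noise chain was calculated by Kolokolov [10]. We give a short probabilistic derivation of the form that we use:

$$\Phi_t(\omega):=\mathbf E\,e^{-\frac{\omega^2}{2t}\int\rho^2}=\frac{\omega^2}{\sinh^2\omega}\;\frac{2e^{-t/2}}t\int_\omega^\infty\operatorname{arcosh}\Big(\frac{\cosh y}{\cosh\omega}\Big)\sinh y\,\frac{e^{-y^2/2t}}{\sqrt{2\pi t}}\,dy .\tag{23}$$

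Put $A_t=\int_0^te^{2w}$. By Girsanov's theorem,

$$te^{t/2}\Phi_t=\mathbb E\Big[A_te^{-w_t}\exp\Big(-\frac{\omega^2}{2A_t^2}\int_0^te^{4w}\Big)\Big].$$

Lamperti's representation gives $e^{w_t}=Y(A_t)$, where $Y$ is a two-dimensional Bessel process started at $1$. We use the radial oscillator kernel [16]:

$$\mathbb E\Big[e^{-\frac12\int_0^A(\nu^2Y^{-2}+\omega^2Y^2/A^2)};\,Y_A\in dr\Big]=z\,e^{-\frac z2(r+1/r)\cosh\omega}I_\nu(z)\,dr,\qquad z=\frac{\omega r}{A\sinh\omega},$$

where $\nu>1$ now denotes the Bessel index. Change variables from $t$ to $A$, using $dt=dA/Y^2$, and then to $z$ and $v=\ln r$. This gives

$$\int_0^\infty e^{-\nu^2t/2}\,te^{t/2}\Phi_t\,dt=\frac{\omega^2}{\sinh^2\omega}\int_{\mathbb R}dv\int_0^\infty e^{-z\cosh\omega\cosh v}I_\nu(z)\frac{dz}{z^2}.$$

Now $\int_0^\infty e^{-z\cosh y}I_\nu(z)\,dz/z=e^{-\nu y}/\nu$. Integrating this in $\cosh y$, the double integral above becomes

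$$2\int_\omega^\infty\operatorname{arcosh}\Big(\frac{\cosh y}{\cosh\omega}\Big)\sinh y\,\frac{e^{-\nu y}}\nu\,dy .$$

Finally, $e^{-\nu y}/\nu$ is the Laplace transform of $e^{-y^2/2t}/\sqrt{2\pi t}$ at $\nu^2/2$. This proves (23).

By the definition of $K$,

$$\int_0^\infty e^{-u^2x/2}\,dK(1/x)=\int_0^\infty\Phi_{s^2}(us)\,ds=\frac1u\int_0^\infty\Phi_{\omega^2/u^2}(\omega)\,d\omega .\tag{24}$$

The factor multiplying $\omega^2/\sinh^2\omega$ in (23) is at most $1$ and tends to $1$ as $t\to\infty$. So (24) is finite, and it is asymptotic to $\pi^2/(6u)$ as $u\to0$. Karamata's Tauberian theorem gives $K(p)\sim\pi^{3/2}/(3\sqrt{2p})$. Also $K(p)>0$ for $p<1$, because $\rho\to1$ as $t\to0$.

## 6. The number of extended states

Theorem 1 counts the states with $|s|\le S$. It remains to show that the rest of the spectrum contributes little. The idea, familiar from multiscale analysis [17], is that an extended state needs many independent resonances at the same energy.

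**Lemma 3.** *Consider a chain of independent, identically distributed cells of integrable length, an energy interval $\mathcal J$, and $d\in(0,1]$. Suppose that throughout $\mathcal J$:*

1. *transfer matrices over parts of one cell are bounded;*
2. *the bound (15) holds;*
3. *$\mathbb E|T_jv|^{-\varsigma}\le Ce^{-cjd}$ for some $\varsigma>0$, all $j$ and all unit vectors $v$.*

*Then there are events $\mathcal G_N$, depending only on $p$ and the cell lengths, such that $\mathbb P(\mathcal G_N)\to1$ and, for large $N$,*

$$\mathbb E\big[\mathbf 1_{\mathcal G_N}\#\{p\text{-extended states with }E\in\mathcal J\}\big]\le C'(1+N|\mathcal J|)\,e^{-c'Nd}.\tag{25}$$

*The constants depend on $\mathcal J$ and $d$ only through the constants in the hypotheses.*

*Proof.* In this proof $n$ is a number of cells, to be chosen below, and $\tau=nd$. Let $n'=\lceil c_1n\rceil$ for a small constant $c_1$. At a junction between cells, let $T_-$ be the matrix of the preceding $n$ cells and $T_+$ that of the following $n'$ cells. Call the junction *resonant* at $E$ if these cells contain at most $N$ sites and some unit vector $v$ satisfies $|T_-^{-1}v|\le\Lambda$ and $|T_+v|\le\Lambda$.

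*Resonance at a fixed energy.* By hypothesis 3, there is $c_0>0$ such that $\|T_-\|\ge e^{c_0\tau}$ except with probability $Ce^{-c\tau}$. By hypothesis 2, for small $c_1$, we also have $\|T_+\|\le e^{c_0\tau}$ at a resonant junction, except with probability $Ce^{-c\tau}$. We may assume $e^{c_0\tau}\ge2\Lambda$, since otherwise the bound we seek is trivial.

Let $e$ be the unit vector most contracted by $T_-^{-1}$. At a resonance, the component of $v$ orthogonal to $e$ is at most $\Lambda/\|T_-\|\le1/2$. It follows that $|T_+e|\le4\Lambda$. Since $e$ is independent of $T_+$, hypothesis 3 bounds the probability of this. Altogether a resonance has probability at most $C_\Lambda e^{-c_2\tau}$, with $c_2\in(0,1]$ independent of $\Lambda$.

*Resonance in a short interval.* Divide $\mathcal J$ into intervals $I$ of length at most $e^{-C_1\tau}/N$. Across $I$, the matrices $T_+$ and $T_-^{-1}$ change by at most $e^{-C_1\tau}\sup_I\Gamma^2$. For large $C_1$, Lemma 1 makes this at most $1$, except with probability $Ce^{-\tau}$. Applying the previous bound with $\Lambda+1$, we see that a given junction is resonant somewhere in $I$ with probability at most $C_\Lambda e^{-c_2\tau}$.

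*Extended states have many resonances.* By the Paley–Zygmund inequality, a $p$-extended state has $N\varphi_x^2\ge1/2$ on at least $pN/6$ sites. Let $\mathcal G_N$ be the event that, among the first $N$ cells, those longer than $L$ have total length at most $pN/12$. For a large constant $L$, its probability tends to one.

On $\mathcal G_N$, hypothesis 1 gives at least $c_3N$ junctions at which $N|v_x|^2\ge c_4$. Since $\sum|v_x|^2\le2$, at most $c_3N/10$ junctions have $N|v_x|^2>20/c_3$.

Fix an integer $M$, and take $n=\lfloor c_3N/(20M)\rfloor$ and $\Lambda^2=20/(c_3c_4)$. Discard the junctions within $n$ cells of an end of the sample. Discard also those for which $N|v_x|^2>20/c_3$ at the junction $n$ cells earlier or $n'$ cells later. At least $c_3N/2$ junctions remain, and all are resonant. They form at least $(c_3N/4)^M$ ordered $M$-tuples with mutual distances greater than $2n$.

The resonances in such a tuple are independent events, and there are at most $N^M$ tuples. By Markov's inequality,

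$$\mathbb P\big(\mathcal G_N\text{ holds and }I\text{ contains a }p\text{-extended state}\big)\le C_Me^{-Mc_2\tau}.$$

*Counting.* Cut the sample after every $n$-th cell, which gives $O(M)$ pieces. Each cut changes the number of eigenvalues in $I$ by at most $2$. By the upper bound in (18), each piece has at most $1+C\sup_I\Gamma^2$ eigenvalues in $I$. The number of eigenvalues in $I$ thus has second moment at most $C_Me^{C_2\tau}$, with $C_2$ independent of $M$.

By the Cauchy–Schwarz inequality, the left side of (25) is at most

$$C_M\big(1+N|\mathcal J|e^{C_1\tau}\big)\,e^{(C_2-Mc_2)\tau/2}.$$

Choosing $M$ with $Mc_2\ge2C_1+C_2+2$ proves (25). ∎

**Proof of Theorem 3.** By (15) and (17), Lemma 3 applies to the intervals $2^iS\delta_N\le\pm\delta\le2^{i+1}S\delta_N$ within $|\delta|\le\delta_0$, with $d=(2^iS\delta_N)^\alpha$. On $\mathcal G_N$, the expected number of $p$-extended states with $S\delta_N\le|\delta|\le\delta_0$ is therefore at most

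$$CN\delta_N\sum_{i\ge0}2^iS\,e^{-c(2^iS)^\alpha}.$$

The sum tends to zero as $S\to\infty$. By Theorem 1 and Fatou's lemma, the same bound (for threshold $p/2$) controls the tail of the limiting integral, which is thus finite.

For $|s|\le S$, apply Theorem 1 with continuous upper and lower approximations to the indicator functions. This is legitimate whenever $\int\mathbf P(\int\rho^2=1/p)\,ds=0$, which excludes at most countably many $p$. In case (G) it excludes none. Indeed, $\int\rho^2$ is an unbounded analytic function of the Gaussian variable $X_1$ when the Brownian bridge $X_u-uX_1$ is held fixed, so its law has no atoms.

In case (G) the limit is $2D\kappa^{-1/2}K(p)$, which is (9).

In case (S), the argument for Theorem 2(c) shows that the integrand exceeds $1/2$ on an arbitrarily long range of $s$ with positive probability. The limit is therefore unbounded, and so not constant. This proves (c).

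For the RDM, $\sigma^2/\mu=2Q/(1-Q)$. The second critical energy, $E=0$, is treated by exchanging the two kinds of sites, which sends $\epsilon\to-\epsilon$ and $Q\to1-Q$. The two contributions (9) add up to (10).

Finally, consider the compact set of energies at distance at least $\delta_0$ from both critical energies. Take the dimers themselves as cells and put $d=1$. Hypotheses 1 and 2 are then immediate.

For $|\epsilon|<2$ and $|\epsilon|\ne\sqrt2$, the Lyapunov exponent is positive at all $E\ne0,\epsilon$ [4]. At these energies $A^2=EA-1$ and $B^2=\delta B-1$ have no common invariant line, because $A$ and $B$ have no common eigenvector. The Furstenberg–Kifer theorem [18] then says that $j^{-1}\mathbb E\ln|T_jv|$ converges to the positive exponent uniformly over unit vectors.

Choose $j$ with $\mathbb E\ln|T_jv|>1$ for all unit $v$. For small $\varsigma$ we then have $\sup_v\mathbb E|T_jv|^{-\varsigma}<1$ in a neighbourhood of $E$, and iteration gives hypothesis 3 there. Finitely many such neighbourhoods cover the set. By (25), with probability tending to one it contains no $p$-extended state. This proves (b). ∎

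## 7. Summary

Near the critical energy, the finite size scaling of the RDM is now a theorem, at fixed disorder strength and for all integer orders $q$. It extends to every distribution of even blocks with finite variance, as conjectured in [6], and one sample suffices to observe it. The $\sqrt N$ estimate of [1] becomes the asymptotic formula (10).

The form (1) is exact for $q=2$. Equation (22) shows why the inverse lengths add. The term $1$ arises because the accumulated mass runs from $0$ to $1$. The other term is proportional to $N/l_\infty$ because that mass is uniformly distributed, whatever the disorder.

The band-centre fits of [6], $c_2=1.55$ and $c_1=2.80$, are close to $3/2$ and between our limits $2.42$ and $3$, respectively. Those energies lie outside the regime treated here. The near-critical data of [6] use only the state closest to the critical energy, so they are not the window averages (7).

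For blocks with a power tail, the conjecture holds only in part. The form (1) survives for $q=2$ after averaging over samples, but with a larger coefficient. The same few long blocks scatter at every energy in the window, and so the scaling function of a single sample remains random.

We have not treated the borderline value $|\epsilon|=2$ or tail exponents $\alpha\le1$. At $|\epsilon|=\sqrt2$, formula (9) holds, but our proof of (10) does not cover the additional zeros of the Lyapunov exponent found in [4].

## References

[1] D. H. Dunlap, H.-L. Wu and P. W. Phillips, Phys. Rev. Lett. **65** (1990) 88.

[2] A. Bovier, J. Phys. A **25** (1992) 1021.

[3] S. Jitomirskaya, H. Schulz-Baldes and G. Stolz, Commun. Math. Phys. **233** (2003) 27.

[4] S. De Bièvre and F. Germinet, J. Stat. Phys. **98** (2000) 1135.

[5] P. D. Hislop and F. Nakano, arXiv:2508.21215.

[6] F. M. Izrailev, T. Kottos and G. P. Tsironis, arXiv:cond-mat/9607055.

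[7] G. Casati, I. Guarneri, F. Izrailev, S. Fishman and L. Molinari, J. Phys.: Condens. Matter **4** (1992) 149.

[8] Y. V. Fyodorov and A. D. Mirlin, Phys. Rev. Lett. **69** (1992) 1093; Int. J. Mod. Phys. B **8** (1994) 3795.

[9] Y. V. Fyodorov and A. D. Mirlin, Phys. Rev. Lett. **71** (1993) 412.

[10] I. V. Kolokolov, arXiv:cond-mat/9402107.

[11] B. Rifkind and B. Virág, Geom. Funct. Anal. **28** (2018) 1394.

[12] L. Dumaz and C. Labbé, arXiv:2102.05393.

[13] P. Ghosal and G. Remy, arXiv:2611.15085.

[14] S. S. Zakeri, S. Lepri and D. S. Wiersma, Phys. Rev. E **91** (2015) 032112.

[15] D. Dufresne, Scand. Actuar. J. (1990) 39.

[16] J. Pitman and M. Yor, Z. Wahrsch. Verw. Gebiete **59** (1982) 425; D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, Chapter XI.

[17] H. von Dreifus and A. Klein, Commun. Math. Phys. **124** (1989) 285.

[18] H. Furstenberg and Y. Kifer, Israel J. Math. **46** (1983) 12.
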